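\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newcommand{\E}{\operatorname{E}}

\title{Risk Aversion, Prudence, and Uniqueness of\\ Equilibrium in the Aiyagari Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relative risk aversion at most one is the standard sufficient condition for a unique steady state in the Aiyagari model, but the existing theorem also requires risk aversion to be constant. I determine what the condition delivers on its own. With Cobb--Douglas production, it guarantees uniqueness for all utility functions, discount factors, and Markov income processes if and only if the capital share $\alpha$ and depreciation rate $\delta$ satisfy $\alpha\le\delta/(1+\delta)$. Usual calibrations violate this bound, and I construct an economy with two steady states at Aiyagari's own values of $\alpha$, $\delta$, and the discount factor. Uniqueness is restored for every capital share if relative prudence is nonincreasing. This result covers non-homothetic preferences, subsistence consumption, and borrowing against the wage.
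\end{abstract}

\section{Introduction}

The model of \citet{Aiyagari1994} is the usual starting point for quantitative work on wealth inequality, taxation, and social insurance. Such work typically compares steady states before and after a change in policy, which presumes that there is only one of each. The presumption can fail. \citet{Acikgoz2018} and \citet{WalshYoung2025} compute economies with several steady states, and \citet{Walsh2026} proves that such economies exist. In all of these examples relative risk aversion exceeds one.

The benchmark condition for uniqueness is that relative risk aversion be at most one, so that the substitution effect of a higher interest rate outweighs the income effect \citep{TodaWalsh2024}. \citet{Achdou2022} show that this condition gives uniqueness in a bond economy with exogenous incomes. Production adds a second channel, because a higher interest rate comes with a lower wage. \citet{Light2020} proves uniqueness in the production economy by also assuming constant relative risk aversion (CRRA). Saving is then proportional to the wage, which drops out of the problem. Without CRRA it does not. Is the bound on risk aversion still enough, and if not, what must be added?

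I answer both questions. With Cobb--Douglas production, the bound guarantees uniqueness across all utility functions, discount factors, and income processes exactly when $\alpha\le\delta/(1+\delta)$. Under full depreciation this allows capital shares up to one half. At an annual depreciation rate of eight percent it allows only $\alpha\le 2/27$. Above the threshold I construct a smooth utility function with relative risk aversion at most one and an irreducible Markov chain for which two positive interest rates clear the capital market. The construction applies at $(\alpha,\beta,\delta)=(0.36,0.96,0.08)$.

A condition on prudence closes the gap. If relative prudence $-cu'''/u''$ is also nonincreasing, the steady state is unique for every capital share, every discount factor, and every finite Markov income process. The theorem contains the CRRA case and extends it to sums of CRRA utilities, Stone--Geary preferences, and positive borrowing limits. The prudence condition is exactly the one under which the ratio of aggregate wealth to the wage never rises with the wage.

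Both uniqueness proofs compare two households who draw the same shocks in two different steady states. When the household facing the lower interest rate has more wealth relative to its wage, I iterate the two Euler equations up to a stopping time at which this lead has disappeared. Discounting gives the resulting average of marginal utilities a total weight of at most one, and Jensen's inequality for such weights ranks current consumption. Concavity of the consumption function is not needed. For multiplicity, I first write down two allocations and then fit a utility function to them.

Section~\ref{sec:model} describes the economy, states the two theorems, explains the source of multiplicity, and reviews the literature. Section~\ref{sec:wage} separates the effects of the interest rate and the wage on capital supply. Section~\ref{sec:conclusion} concludes, and the appendix contains the proofs.

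\section{Stationary equilibrium and uniqueness}\label{sec:model}

\subsection{The economy}

A unit mass of households face a gross return $R>0$ and a wage $w>0$. Each solves
\begin{subequations}\label{eq:hh}
\begin{align}
&\text{maximize} && \E_0\sum_{t=0}^\infty\beta^tu(c_t)\\
&\text{subject to} && \bar c+c_t+a_t=Ra_{t-1}+wy(z_t),\qquad a_t\ge -bw,
\end{align}
\end{subequations}
where $\beta\in(0,1)$, $a_t$ is end-of-period wealth, and $c_t>0$ is consumption in excess of a subsistence level $\bar c\ge0$. The household can borrow up to $b\ge0$ times the wage. The canonical model has $b=\bar c=0$. An \emph{income process} consists of a finite irreducible Markov chain $(z_t)$ and labor endowments $y(z)>0$. Their stationary mean is $L$.

\begin{asmp}[Utility]\label{asmp:u}
The function $u:(0,\infty)\to\mathbb R$ is three times continuously differentiable, with $u'>0>u''$, $u'(0+)=\infty$, and $u'(\infty)=0$. Relative risk aversion satisfies $-cu''(c)/u'(c)\le1$ for all $c$.
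\end{asmp}

Write $\phi=u'$. The bound on risk aversion says that $c\phi(c)$ is nondecreasing, or
\begin{equation}\label{eq:rra}
m\phi(mc)\ge\phi(c)\qquad\text{for all }m\ge1,\ c>0.
\end{equation}
Following \citet{Kimball1990}, \emph{relative prudence} is $P(c)=-cu'''(c)/u''(c)$.

Let $s_t=a_t+bw$ be saving in excess of the limit. The constraints become
\begin{equation}\label{eq:budget}
c_t+s_t=x_t:=Rs_{t-1}+e(z_t),\qquad s_t\ge0,
\end{equation}
where $e(z)=w\bigl(y(z)-(R-1)b\bigr)-\bar c$ is net income. I consider only prices at which $e(z)>0$ in every state. This is automatic when $b=\bar c=0$.

A \emph{stationary solution} at $(R,w)$ is an optimal consumption function $c(x,z)$ together with an invariant distribution of $(x_t,z_t)$ that has finite mean. Its \emph{capital supply} is $A=\E a_t$. I use the following standard facts \citep{LiStachurski2014,Acikgoz2018}. An optimal plan satisfies the Euler condition
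\begin{equation}\label{eq:euler}
\phi(c_t)\ge\beta R\,\E_t\phi(c_{t+1}),\qquad\text{with equality if }s_t>0.
\end{equation}
If $\beta R<1$, the optimal consumption function exists and is positive, continuous, and nondecreasing in $x$. In that case a feasible plan that takes finitely many values and satisfies \eqref{eq:euler} is optimal, since the transversality condition is immediate.

A competitive firm produces $f(k)$ per unit of labor, and capital depreciates at rate $\delta\in[0,1]$. Factor prices are
\[
R(k)=1-\delta+f'(k),\qquad w(k)=f(k)-kf'(k).
\]

\begin{asmp}[Technology]\label{asmp:f}
The function $f$ is twice differentiable with $f'>0>f''$ and $w(k)>0$. The ratio $k/w(k)$ is strictly increasing.
\end{asmp}

The last condition holds whenever the capital share is nondecreasing in $k$. This includes CES technologies with elasticity of substitution at least one, and in particular $f(k)=Zk^\alpha$ with $Z>0$ and $\alpha\in(0,1)$.

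\begin{defn}
A \emph{stationary equilibrium} is a number $k>0$ and a stationary solution at $(R(k),w(k))$ with $A=kL$. Equilibrium is \emph{unique} if at most one $k$ has this property.
\end{defn}

Every equilibrium has $\beta R\le1$, and when $\beta R<1$ prices determine the wealth distribution (Lemmas~\ref{lem:rec} and \ref{lem:close}). For existence, see \citet{Acikgoz2018}.

\subsection{Main results}

The first theorem describes what the bound on risk aversion achieves by itself.

\begin{thm}[Uniqueness characterization: risk aversion alone]\label{thm:threshold}
Let $b=\bar c=0$ and $f(k)=Zk^\alpha$. Equilibrium is unique for every discount factor, every income process, and every utility function satisfying Assumption~\ref{asmp:u} if and only if
\[
\alpha\le\frac{\delta}{1+\delta}.
\]
\end{thm}

The second removes the restriction on the capital share.

\begin{thm}[Uniqueness: nonincreasing relative prudence]\label{thm:prudence}
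Suppose that Assumptions~\ref{asmp:u} and \ref{asmp:f} hold and that $P$ is nonincreasing. Then equilibrium is unique for every discount factor, every income process, and all $b,\bar c\ge0$.
\end{thm}

CRRA utility has constant $P$, so the conclusion of \citet{Light2020} is the case of constant $P$ and $b=\bar c=0$. The next example gives preferences for which saving is not proportional to the wage.

\begin{exmp}
Let $u'(c)=\sum_{i=1}^Im_ic^{-\gamma_i}$ with $m_i>0$ and $0<\gamma_i\le1$. Relative risk aversion is an average of the $\gamma_i$, so Assumption~\ref{asmp:u} holds. Relative prudence is the average of $1+\gamma_i$ under weights proportional to $m_i\gamma_ic^{-\gamma_i}$, and $cP'(c)$ is minus the variance of $\gamma_i$ under the same weights. Hence Theorem~\ref{thm:prudence} applies. Taking $u=\log$ and $\bar c>0$ gives Stone--Geary utility, whose relative risk aversion with respect to total consumption exceeds one everywhere.
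\end{exmp}

\subsection{An example of multiplicity}\label{subsec:example}

Let $f(k)=Zk^\alpha$, and write $\omega=\alpha/(1-\alpha)$ and $r=R-1+\delta$. The firm's conditions give $k=\omega w/r$, with $w$ proportional to $r^{-\omega}$. The elasticity of the wage with respect to the gross return is therefore $-\theta(R)$, where
\[
\theta(R)=\frac{\omega R}{R-1+\delta}.
\]
The threshold in Theorem~\ref{thm:threshold} is $\omega\le\delta$, which says that $\theta(R)\le1$ for all $R>1$.

\begin{prop}[Multiplicity]\label{prop:mult}
Let $b=\bar c=0$ and $f(k)=Zk^\alpha$. Suppose that some $R\in(1,1/\beta)$ satisfies
\begin{equation}\label{eq:multcond}
1<\theta(R)<\frac{\beta R}{1-\beta R}.
\end{equation}
Then there are an income process and an infinitely differentiable $u$ satisfying Assumption~\ref{asmp:u} for which the economy has two stationary equilibria with distinct gross returns in $(1,1/\beta)$.
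\end{prop}

Condition \eqref{eq:multcond} holds for $R$ near $1/\beta$ whenever $\omega>1-\beta(1-\delta)$. At $(\alpha,\beta,\delta)=(0.36,0.96,0.08)$ this inequality reads $0.5625>0.1168$.

To see the mechanism, consider a household with endowment $y$ today and less tomorrow. Suppose that its marginal utility is $1/c$ around today's consumption and nearly a constant $\lambda$ around tomorrow's. It saves approximately $wy-1/(\beta R\lambda)$. Start from prices at which this is zero. Lowering $R$ by one percent raises today's consumption by one percent and today's income by $\theta$ percent. If $\theta>1$, the household saves \emph{more} at the lower interest rate.

This response is small, but a positive interest rate can magnify it. With low probability the household enters a long spell of low income during which it leaves the extra saving almost untouched. The saving then compounds. If the spell is long enough, the effect on aggregate wealth outweighs the responses of all other households and of the firm. Appendix~\ref{app:mult} turns this outline into two exact equilibria.

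\subsection{Related literature}

Table~\ref{tab:lit} lists the closest results.

\begin{table}[htb]
\centering\footnotesize
\caption{Results on the number of stationary equilibria.}\label{tab:lit}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Result & Economy & Preferences & Conclusion\\
\midrule
\citet{Achdou2022} & Bonds, no borrowing & RRA $\le1$ & Uniqueness\\
\citet{Light2020} & Production, no borrowing & CRRA, RRA $\le1$ & Uniqueness\\
\citet{Toda2017} & Bonds, no borrowing limit & Constant absolute risk aversion & Multiplicity possible\\
\citet{Walsh2026} & Production, no borrowing & CRRA, RRA $>1$ & Multiplicity possible\\
\midrule
Theorem~\ref{thm:threshold} & Cobb--Douglas, no borrowing & RRA $\le1$ & Always unique iff $\alpha\le\delta/(1+\delta)$\\
Theorem~\ref{thm:prudence} & Production, borrowing, subsistence & RRA $\le1$, $P$ nonincreasing & Uniqueness\\
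\bottomrule
\end{tabularx}

\smallskip
\raggedright\emph{Note:} RRA is relative risk aversion.
\end{table}

The nearest antecedent is \citet{Light2020}; see also \citet{LightWeintraub2022}. Like him and \citet{Acikgoz2018}, I divide capital supply and demand by the wage. Under CRRA this normalization is exact. Here it changes the utility function, and the work lies in controlling that change. The effect of the interest rate at a given wage is studied by \citet{LehrerLight2018}, who assume a concave consumption function, and by \citet[Proposition~5]{Achdou2022} in continuous time.

The multiplicity examples of \citet{Acikgoz2018}, \citet{WalshYoung2025}, and \citet{Walsh2026} have CRRA utility with risk aversion above one, so the wage channel is absent from them. Proposition~\ref{prop:mult} works entirely through that channel. It is closer in spirit to multiplicity in overlapping generations models, where saving also depends on the wage \citep{GalorRyder1989}. \citet{Walsh2026} conjectures, in a CRRA setting, that multiplicity requires negative returns. Proposition~\ref{prop:mult} shows that no such statement holds for general utility.

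Two techniques are borrowed. The first is the comparison of certainty equivalents through a convex transformation, which goes back to \citet[Chapter~3]{HLP1952} and \citet{Pratt1964} and was applied to marginal utility by \citet{Kimball1990}. \citet{Suen2011} and \citet{Toda2026} treat the Euler equation of an impatient household as such a mean with weights of total mass at most one, in order to study concavity of consumption. Lemma~\ref{lem:jensen} handles the missing mass as \citet{Toda2026} does, and Proposition~\ref{prop:converse} embeds a failure of Jensen's inequality in a saving problem, as in his necessity proof. The second technique, fitting a utility function to finitely many choices, is in the tradition of \citet{Afriat1967}.

\section{Capital supply and the role of the wage}\label{sec:wage}

Moving from one candidate equilibrium to another changes both prices. The next proposition shows which assumption controls each change.

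\begin{prop}[Capital supply]\label{prop:supply}
Let Assumption~\ref{asmp:u} hold. Consider stationary solutions at $(R,w)$ and $(R',w')$ with capital supplies $A$ and $A'$, where $R\le R'$, $w\ge w'$, and $\beta R<1$.
\begin{enumerate}
\item If $w=w'$ and $b=0$, then $A\le A'$.
\item If $P$ is nonincreasing, then $A/w\le A'/w'$.
\end{enumerate}
\end{prop}

Part (i) is the discrete-time counterpart of the known result for exogenous incomes. It shows that the multiplicity in Proposition~\ref{prop:mult} cannot arise at a fixed wage. Part (ii) reflects the fact that, under nonincreasing relative prudence, a proportional cut in all incomes strengthens the precautionary motive. Wealth then falls by less than the wage. The condition cannot be weakened in this statement.

\begin{prop}[Necessity of the prudence condition]\label{prop:converse}
Let Assumption~\ref{asmp:u} hold and $b=\bar c=0$. If $P$ fails to be nonincreasing, there are an income process, numbers $\beta,R\in(0,1)$, and stationary solutions at $(R,w)$ and $(R,w')$ with $w>w'$ and $A/w>A'/w'$.
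\end{prop}

A failure of monotone supply need not produce a second equilibrium, because capital demand also responds to prices. Theorem~\ref{thm:threshold} measures this margin. When $\alpha\le\delta/(1+\delta)$, the wage effect can dominate for an individual household only at negative interest rates. At those rates extra saving decays, and its aggregate effect is smaller than the response of the firm.

\section{Conclusion}\label{sec:conclusion}

Relative risk aversion at most one does not by itself give the Aiyagari model a unique steady state. With Cobb--Douglas production it does so if and only if $\alpha\le\delta/(1+\delta)$. Adding nonincreasing relative prudence gives uniqueness for every capital share, without homotheticity and with borrowing and subsistence consumption.

One case is not settled here. The third derivative of the utility function in Proposition~\ref{prop:mult} changes sign. I do not know whether multiplicity can occur under Assumption~\ref{asmp:u} when $u'''>0$, relative prudence rises over some range, and $\alpha>\delta/(1+\delta)$.

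\appendix
\section{Proofs}

Assumption~\ref{asmp:u} is maintained throughout. The comparison of two households is carried out between visits to the borrowing limit, so I first show that these visits recur.

\begin{lem}[Recurrence]\label{lem:rec}
Every stationary solution has $\beta R\le1$. If $\beta R<1$, then $\phi(c_t)$ is bounded, and almost surely $s_t=0$ for infinitely many $t$.
\end{lem}

\begin{proof}
By \eqref{eq:euler}, conditional on the initial state, $(\beta R)^t\phi(c_t)$ is a nonnegative supermartingale. It therefore has a finite limit almost surely. If $\beta R>1$, then $\phi(c_t)\to0$, which is impossible for positive random variables with a common distribution.

Let $\beta R<1$. Since $x_t\ge e(z_t)$, we have $c_t\ge\min_zc(e(z),z)>0$, so $\phi(c_t)$ is bounded. Let $h(x,z)$ be the probability, starting from $(x,z)$, that $s_j=0$ for some $j\ge0$. If $h(x,z)=0$, then \eqref{eq:euler} always holds with equality and $\phi(c_0)=(\beta R)^j\E_0\phi(c_j)\to0$, a contradiction. Thus $h>0$.

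Now $h(x_t,z_t)$ is the time-$t$ conditional probability of the event $\{s_j=0\text{ for some }j\ge t\}$. These events decrease to $F=\{s_j=0\text{ infinitely often}\}$. By L\'evy's zero--one law and dominated convergence for conditional expectations, $h(x_t,z_t)\to\boldsymbol1_F$ almost surely. The distribution of $h(x_t,z_t)$ does not depend on $t$ and has no mass at zero. Hence $F$ has probability one.
\end{proof}

\subsection{Comparison lemmas}

Consider two stationary solutions, at $(R,w)$ and $(R',w')$, with $R\le R'$, $w\ge w'$, and $\beta R<1$. Primes on variables refer to the second. Draw $z_0$ from its stationary distribution, draw $x_0$ and $x_0'$ independently from their invariant distributions given $z_0$, and give both households the same subsequent shocks. Each household's process is stationary and satisfies its own Euler condition with respect to the joint history. Define
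\[
g=\frac{R'}{R}\ge1,\qquad\kappa=\frac{w}{w'}\ge1,\qquad d=wb(R'-R)+(\kappa-1)\bar c\ge0,
\]
and let $\Delta_t=s_t-\kappa s_t'$. Put $\tilde e_t=\kappa e'(z_t)=e(z_t)-d>0$. The two budget constraints are
\begin{equation}\label{eq:two}
(c_t-d)+s_t=Rs_{t-1}+\tilde e_t,\qquad\kappa c_t'+\kappa s_t'=gR\,\kappa s_{t-1}'+\tilde e_t.
\end{equation}
Subtracting and using $g\ge1$ gives
\begin{equation}\label{eq:gap}
\Delta_t\le R\Delta_{t-1}+\kappa c_t'-(c_t-d),\qquad t\ge1.
\end{equation}
Moreover, $\E\Delta_t=A-\kappa A'$ for every $t$, because $\kappa bw'=bw$.

\begin{lem}[Stopped Euler equations]\label{lem:stop}
On the event $\{\Delta_t>0\}$, let $n$ be the first integer $j\ge1$ with $g^js_{t+j}\le\kappa s_{t+j}'$. Almost surely on this event, $n<\infty$, $c_{t+n}>d$, and
\begin{align}
\phi(c_t)&=\E_t\bigl[(\beta R)^n\phi(c_{t+n})\bigr],\label{eq:stop1}\\
\phi(c_t')&\ge\E_t\left[(\beta R)^ng^n\phi\left(\frac{g^n(c_{t+n}-d)}{\kappa}\right)\right].\label{eq:stop2}
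\end{align}
\end{lem}

\begin{proof}
The stopping condition holds whenever $s_{t+j}=0$, so $n<\infty$ by Lemma~\ref{lem:rec}. For $0\le j<n$ we have $s_{t+j}>0$, so \eqref{eq:euler} holds with equality. Hence $(\beta R)^j\phi(c_{t+j})$, stopped at $n$, is a bounded martingale. This gives \eqref{eq:stop1}.

By the definition of $n$, we have $\kappa s_{t+n-1}'<g^{n-1}s_{t+n-1}$ and $\kappa s_{t+n}'\ge g^ns_{t+n}$. Since $\tilde e_{t+n}>0$ and $g\ge1$, \eqref{eq:two} yields
\[
0<\kappa c_{t+n}'<g^n\bigl(Rs_{t+n-1}+\tilde e_{t+n}-s_{t+n}\bigr)=g^n(c_{t+n}-d).
\]
Optional stopping for the nonnegative supermartingale $(\beta R')^j\phi(c_{t+j}')$ gives $\phi(c_t')\ge\E_t[(\beta R)^ng^n\phi(c_{t+n}')]$. As $\phi$ is decreasing, \eqref{eq:stop2} follows.
\end{proof}

\begin{lem}[Jensen's inequality with mass at most one]\label{lem:jensen}
Suppose that $P$ is nonincreasing, $\kappa\ge1$, and $d\ge0$. Let $M\in(0,1]$ and $X>d$ be random variables, and let $c$ satisfy $\phi(c)=\E[M\phi(X)]$. Then $c>d$ and
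\[
\phi\left(\frac{c-d}{\kappa}\right)\le\E\left[M\phi\left(\frac{X-d}{\kappa}\right)\right].
\]
\end{lem}

\begin{proof}
First, $P\ge0$. Otherwise $\phi$ would be concave and strictly decreasing on a half-line, and so eventually negative.

Define $\Lambda$ on $[0,\phi(d))$, where $\phi(0)=\infty$, by $\Lambda(0)=0$ and $\Lambda(\phi(x))=\phi((x-d)/\kappa)$ for $x>d$. It is continuous because $\phi(\infty)=0$. With $v=(x-d)/\kappa\le x$, we have $\Lambda'(\phi(x))=\phi'(v)/(\kappa\phi'(x))>0$ and
\begin{equation}\label{eq:Lambda}
\frac{\mathrm d}{\mathrm dx}\log\Lambda'(\phi(x))=\frac{P(x)}{x}-\frac{P(v)}{x-d}.
\end{equation}
The right-hand side is nonpositive. Since $\phi$ is decreasing, $\Lambda$ is convex. Together with $\Lambda(0)=0$, this gives $\Lambda(m\lambda)\le m\Lambda(\lambda)$ for $m\in(0,1]$.

Because $M\phi(X)<\phi(d)$, we have $c>d$. Jensen's inequality now gives
\[
\Lambda(\phi(c))\le\E\Lambda(M\phi(X))\le\E[M\Lambda(\phi(X))].\qedhere
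\]
\end{proof}

\begin{lem}[Closing the gap]\label{lem:close}
\leavevmode
\begin{enumerate}
\item Suppose that for every $t\ge1$, $\kappa c_t'\le c_t-d$ almost surely on $\{\Delta_t>0\}$. Then almost surely $\Delta_t\le0$ for all large $t$, and $A\le\kappa A'$.
\item The hypothesis of (i) holds if $P$ is nonincreasing, and also if $\kappa=1$ and $d=0$.
\item At given prices with $\beta R<1$ there is at most one invariant distribution with finite mean.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:gap}, $\Delta_t>0$ implies $\Delta_{t-1}>0$. Thus $\Delta_t\le0$ from the first date at which $s_t=0$, and this date is finite by Lemma~\ref{lem:rec}. The variables $s_t$ are identically distributed and integrable, so
\[
A-\kappa A'=\E\Delta_t\le\E[s_t\boldsymbol1_{\{\Delta_t>0\}}]\to0.
\]

(ii) On $\{\Delta_t>0\}$, \eqref{eq:stop2} and \eqref{eq:rra} give
\[
\phi(c_t')\ge\E_t\left[(\beta R)^n\phi\left(\frac{c_{t+n}-d}{\kappa}\right)\right].
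\]
If $P$ is nonincreasing, apply Lemma~\ref{lem:jensen} conditionally to \eqref{eq:stop1}, with $M=(\beta R)^n$ and $X=c_{t+n}$. The right-hand side above is then at least $\phi((c_t-d)/\kappa)$. If $\kappa=1$ and $d=0$, it equals $\phi(c_t)$ by \eqref{eq:stop1}. In either case $\kappa c_t'\le c_t-d$.

(iii) At equal prices $\kappa=1$ and $d=0$. Applying (i) in both directions gives $s_t=s_t'$ for all large $t$, so the two invariant distributions coincide.
\end{proof}

\subsection{Uniqueness and capital supply}

\begin{proof}[Proof of Proposition~\ref{prop:supply}]
In part (i) we have $\kappa=1$ and $d=0$. Both parts therefore follow from Lemma~\ref{lem:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prudence}]
Suppose that $k>k'$ are both equilibria. Then $w>w'$ and, by Lemma~\ref{lem:rec}, $R<R'\le1/\beta$. Proposition~\ref{prop:supply}(ii) gives $k/w(k)\le k'/w(k')$, contrary to Assumption~\ref{asmp:f}.
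\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose first that $\omega>\delta$. Then $\theta(R)>1$ for some $R>1$, and \eqref{eq:multcond} holds for $\beta<1/R$ close enough to $1/R$. Proposition~\ref{prop:mult}, proved below, shows that uniqueness can fail.

Now let $\omega\le\delta$, and suppose that there are two equilibria with rental rates $r<r'$. As before $\beta R<1$. Here $d=0$, $\kappa=(r'/r)^\omega$, and market clearing gives
\begin{equation}\label{eq:clear}
\E\Delta_t=A-\kappa A'=\omega wL\left(\frac1r-\frac1{r'}\right)>0.
\end{equation}

Let $m=\min\{g,\kappa\}\ge1$. For all $j\ge1$ and $c>0$,
\[
g^j\phi(g^jc/\kappa)\ge m\phi(c).
\]
Indeed, if $g^j\le\kappa$, the left-hand side is at least $g\phi(c)$ because $\phi$ is decreasing. If $g^j>\kappa$, it is at least $\kappa\phi(c)$ by \eqref{eq:rra}. Lemma~\ref{lem:stop} and \eqref{eq:rra} then give $\phi(c_t')\ge m\phi(c_t)\ge\phi(c_t/m)$ on $\{\Delta_t>0\}$. Therefore
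\begin{equation}\label{eq:cbound}
\kappa c_t'\le\max\{1,\kappa/g\}\,c_t\qquad\text{on }\{\Delta_t>0\}.
\end{equation}
If $\kappa\le g$, Lemma~\ref{lem:close}(i) contradicts \eqref{eq:clear}. So $\kappa>g$.

Let $H(\rho)=\rho^\omega/(1-\delta+\rho)$, so that $\kappa/g=H(r')/H(r)$. The derivative $H'(\rho)$ has the sign of $\omega(1-\delta)-(1-\omega)\rho$. For $\rho\ge\delta$ this is at most $\omega-\delta\le0$. Hence $H$ is nonincreasing on $[\delta,\infty)$, and $\kappa>g$ forces $r<\delta$, that is, $R<1$.

By \eqref{eq:gap} and \eqref{eq:cbound}, the positive parts satisfy $\Delta_t^+\le R\Delta_{t-1}^++(\kappa/g-1)c_t$. Also $\E\Delta_0^+\le A<\infty$ and $\E c_t=wL+(R-1)A\le wL$. Taking expectations and letting $t\to\infty$ gives
\begin{equation}\label{eq:upper}
A-\kappa A'\le wL\,\frac{\kappa/g-1}{1-R}.
\end{equation}

To bound the right-hand side, let $\hat r=\min\{r',\delta\}>r$ and $\hat R=1-\delta+\hat r$. Then $H(r')\le H(\hat r)$. Since $\omega\le1$, we have $(\hat r/r)^\omega\le1+\omega(\hat r-r)/r$. Since $\omega\le\delta$, we have
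\[
\omega R-r\le\omega(R-r/\delta)=\omega(1-\delta)(1-R)/\delta.
\]
Combining these facts,
\[
\frac\kappa g-1\le\frac{(\hat r/r)^\omega R-\hat R}{\hat R}\le\frac{(\hat r-r)(\omega R-r)}{r\hat R}\le\frac{\omega(\hat r-r)(1-\delta)(1-R)}{\delta r\hat R}.
\]
Finally, $(1-\delta)\hat r<\delta\hat R$ because $\hat r\le\delta$ and $1-\delta<\hat R$. Thus
\[
\frac{\kappa/g-1}{1-R}<\omega\left(\frac1r-\frac1{\hat r}\right)\le\omega\left(\frac1r-\frac1{r'}\right),
\]
and \eqref{eq:upper} contradicts \eqref{eq:clear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Choose $v<x$ with $P(v)<P(x)$, and let $\kappa=x/v$. Define $\Lambda$ as in Lemma~\ref{lem:jensen} with $d=0$. By \eqref{eq:Lambda}, it is strictly concave near $\phi(x)$. Hence there are $y_1\ne y_2$ near $x$ such that, with $\mu=(\phi(y_1)+\phi(y_2))/2$,
\[
\tfrac12\bigl(\phi(y_1/\kappa)+\phi(y_2/\kappa)\bigr)<\Lambda(\mu).
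\]
Take $\beta=R<1$ close to one, and then $y_0$ with $\phi(y_0)$ slightly below $\beta R\mu$. By continuity,
\begin{equation}\label{eq:embed}
\phi(y_0)<\beta R\,\frac{\phi(y_1)+\phi(y_2)}2,\qquad
\phi(y_0/\kappa)>\beta R\,\frac{\phi(y_1/\kappa)+\phi(y_2/\kappa)}2.
\end{equation}

Let state $0$ lead to states $1$ and $2$ with equal probabilities. Let each of these return to $0$ with a small probability and otherwise persist. At $w'=1/\kappa$, never saving satisfies \eqref{eq:euler} in all three states, so there is a stationary solution with $A'=0$. At $w=1$, a stationary solution exists, because the policy is continuous and $R<1$ keeps wealth in a compact set. Never saving violates \eqref{eq:euler} in state $0$ by \eqref{eq:embed}, so $A>0$.
\end{proof}

\subsection{Construction of two equilibria}\label{app:mult}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Fix $R$ satisfying \eqref{eq:multcond} and write $\theta=\theta(R)$. The two equilibria will have returns $R_1=R$ and $R_2=Re^\varepsilon$ for a small $\varepsilon>0$. Let $w_1,w_2$ be the corresponding wages and $\kappa=w_1/w_2$. A dot denotes the derivative with respect to $\varepsilon$ at zero, so $\dot\kappa=\theta$. The capital market clears at $R_i$ if aggregate saving divided by the wage bill $w_iL$ equals
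\[
q(R_i),\qquad\text{where }q(\tilde R)=\frac{\omega}{\tilde R-1+\delta}.
\]

The income process consists of three blocks of states, labeled $\mathsf B$, $\mathsf A$, and $\mathsf H$. A run through a block begins in its first state with zero wealth and ends in a terminal state with zero saving. The \emph{saving ratio} of a block is expected total saving during a run divided by expected total labor income during the run.

\medskip\noindent\emph{Step 1: block $\mathsf B$ supplies most of the capital.}
This block passes deterministically through states $0,\dots,J$. The endowment is $Y$ in state $0$ and $\nu Y$ afterward. At prices $(\tilde R,w)$, consider the plan
\[
c_j=(\beta\tilde R)^jc_0,\qquad c_0=wY\,\frac{1+\nu\sum_{l=1}^J\tilde R^{-l}}{\sum_{l=0}^J\beta^l}.
\]
It has $s_J=0$ and satisfies the Euler equations within the block if utility is logarithmic. Its saving ratio $\rho_B(\tilde R)$ does not depend on $w$ or $Y$. When $\nu=0$,
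\[
s_j=wY\tilde R^j\,\frac{\beta^{j+1}-\beta^{J+1}}{1-\beta^{J+1}}.
\]
In that case $s_j>0$ for $j<J$ and $\rho_B'\ge0$. As $J\to\infty$, $\rho_B(R)\to\beta/(1-\beta R)$, which exceeds $q(R)=\theta/R$ by \eqref{eq:multcond}. Since $q'<0$ and the plan is smooth in $(\tilde R,\nu)$, we can fix $J$ large and then $\nu>0$ small so that $s_j>0$ for $j<J$ and $\tilde R$ near $R$, and
\begin{equation}\label{eq:blockB}
q(R)<\rho_B(R),\qquad\sigma:=-R\rho_B(R)\,(q/\rho_B)'(R)>0.
\end{equation}

\medskip\noindent\emph{Step 2: block $\mathsf A$ saves only at the lower interest rate.}
Let $N$ be large, $p=N^{-6}$, and $\eta=(\theta-1)/2>0$. The states are $0,*,1,\dots,N$. State $0$ leads to $*$ with probability $1-p$ and to $1$ with probability $p$. State $j$ leads to $j+1$ for $1\le j<N$. States $*$ and $N$ are terminal.

I prescribe marginal utility $\lambda_{ij}$ in equilibrium $i$ and state $j$. At the terminal states set
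\[
\lambda_{2*}=1,\quad\lambda_{2N}=N^3(\beta R)^{1-N},\quad\lambda_{1*}=e^{-\eta\varepsilon},\quad\lambda_{1N}=e^{-\eta\varepsilon}\lambda_{2N}.
\]
Define the others by the Euler equations:
\begin{equation}\label{eq:lambda}
\lambda_{ij}=\beta R_i\lambda_{i,j+1}\quad(1\le j<N),\qquad
\lambda_{i0}=\beta R_i\bigl((1-p)\lambda_{i*}+p\lambda_{i1}\bigr).
\end{equation}
Prescribe consumption as
\[
c_{i0}=\frac3{\lambda_{i0}},\qquad c_{ij}=\frac2{\lambda_{ij}}\quad(1\le j<N),\qquad c_{2*}=2,\qquad c_{2N}=\frac1{\lambda_{2N}}.
\]
Let the endowment in each state $j$ be $c_{2j}/w_2$, so that saving is zero throughout the block in equilibrium 2. In equilibrium 1, income is $\kappa c_{2j}$, and the budget constraints determine
\begin{gather*}
s_0=\kappa c_{20}-c_{10},\qquad s_j=Rs_{j-1}+\kappa c_{2j}-c_{1j}\quad(1\le j<N),\\
c_{1*}=Rs_0+\kappa c_{2*},\qquad c_{1N}=Rs_{N-1}+\kappa c_{2N}.
\end{gather*}

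At $\varepsilon=0$ the two plans coincide and all $s_j$ vanish. Write $\lambda_j,c_j$ for the common values. Then $\lambda_j=N^3(\beta R)^{1-j}$ for $1\le j\le N$, and $\lambda_0=\beta R(1-p+N^{-3})<1$ for large $N$. In particular, $c_0>3$ and $c_j\le2N^{-3}$ for $1\le j\le N$. By \eqref{eq:lambda},
\[
\frac{c_{1j}}{c_{2j}}=e^{(\eta+N-j)\varepsilon}\quad(1\le j<N),\qquad
\frac{c_{10}}{c_{20}}=e^{(1+\eta)\varepsilon}\frac{1-p+p\lambda_{21}}{1-p+p\lambda_{21}e^{-(N-1)\varepsilon}}.
\]
Differentiating, and using $p\lambda_1=N^{-3}$ and $\theta-1-\eta=\eta$, we obtain for large $N$
\begin{align*}
\dot s_0&=c_0\bigl(\eta-O(N^{-2})\bigr)\ge2\eta,\\
\dot s_j&=R\dot s_{j-1}+c_j(\theta-\eta-N+j)\ge R\dot s_{j-1}-2N^{-2}.
\end{align*}
Because $R>1$, it follows that $R^{-j}\dot s_j\ge2\eta-2/N\ge\eta$ for $0\le j<N$. All these savings are therefore positive for small $\varepsilon>0$.

Let $\rho_A(\varepsilon)$ be the saving ratio of this block in equilibrium 1, so $\rho_A(0)=0$. Expected saving during a run has derivative at least $p\dot s_{N-1}\ge\eta N^{-6}R^{N-1}$. Expected labor income at $\varepsilon=0$ is bounded uniformly in $N$. Hence
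\begin{equation}\label{eq:blockA}
\dot\rho_A\to\infty\qquad\text{as }N\to\infty.
\end{equation}

\medskip\noindent\emph{Step 3: labor shares that clear both markets.}
Block $\mathsf H$ is a single terminal state with endowment $Y$ and no saving. Define
\[
\pi_B=\frac{q(R_2)}{\rho_B(R_2)},\qquad\pi_A=\frac{q(R_1)-\pi_B\rho_B(R_1)}{\rho_A(\varepsilon)},\qquad\pi_H=1-\pi_A-\pi_B.
\]
As $\varepsilon\downarrow0$, we have $\pi_B\to q(R)/\rho_B(R)\in(0,1)$ and $\pi_A\to\sigma/\dot\rho_A>0$. By \eqref{eq:blockB} and \eqref{eq:blockA}, we can fix $N$ so large that all three numbers are positive for small $\varepsilon>0$. By construction,
\begin{equation}\label{eq:shares}
\pi_B\rho_B(R_1)+\pi_A\rho_A(\varepsilon)=q(R_1),\qquad\pi_B\rho_B(R_2)=q(R_2).
\end{equation}

\medskip\noindent\emph{Step 4: the utility function.}
For small $\varepsilon>0$, the prescribed marginal utilities are ordered as
\[
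\lambda_{2N}>\lambda_{1N}>\lambda_{2,N-1}>\lambda_{1,N-1}>\dots>\lambda_{21}>\lambda_{11}>\lambda_{2*}>\lambda_{1*}>\lambda_{20}>\lambda_{10}.
\]
Along this list the products $c_{ij}\lambda_{ij}$ are $1,\mu_N,2,\dots,2,\mu_*,3,3$, where $\mu_N=c_{1N}\lambda_{1N}$ and $\mu_*=c_{1*}\lambda_{1*}$. Since $\theta>\eta$, we have $\mu_N\ge\kappa e^{-\eta\varepsilon}>1$ and $\mu_*\ge2\kappa e^{-\eta\varepsilon}>2$ for small $\varepsilon>0$. Also $\mu_N\to1$ and $\mu_*\to2$ as $\varepsilon\downarrow0$. Fix $\varepsilon$ small enough that the products are nondecreasing and all earlier requirements hold.

Consumption is then strictly increasing along the list. Between consecutive entries, the increase in $\log(c\lambda)$ is nonnegative and strictly smaller than the increase in $\log c$. We can therefore choose a smooth $h:(0,\infty)\to[0,1)$ with two properties. It vanishes outside $(c_{2N},c_{10})$ and near each listed consumption level. The integral of $h(x)/x$ between consecutive levels equals the increase in $\log(c\lambda)$. Define
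\[
u'(c)=\frac1c\exp\left(\int_0^c\frac{h(x)}x\,\mathrm dx\right).
\]
Then $u'(c_{ij})=\lambda_{ij}$ for all $i,j$, and relative risk aversion is $1-h(c)\in(0,1]$. Moreover, $u'(c)=1/c$ near zero and $u'(c)=3/c$ for $c\ge c_{10}$. Thus Assumption~\ref{asmp:u} holds. Choose $Y$ so large that all consumption in blocks $\mathsf B$ and $\mathsf H$ exceeds $c_{10}$ at both price pairs. Utility is then logarithmic on the range used in Step 1.

\medskip\noindent\emph{Step 5: the Markov chain.}
Let $\ell_X$ be the expected total endowment during a run through block $X$, and let $\xi_X$ be probabilities proportional to $\pi_X/\ell_X$. From any terminal state, the household restarts the same block with probability $1-\zeta$. With probability $\zeta>0$ it starts a block drawn from $\xi$. This chain is irreducible, and the long-run fraction of runs through block $X$ is $\xi_X$. Block $X$ therefore supplies the share $\pi_X$ of aggregate labor, whatever the value of $\zeta$.

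In both plans saving is nonnegative, and \eqref{eq:euler} holds with equality at every nonterminal state. At a terminal state saving is zero, and marginal utility is at least as high as in the first state of the same block. Since $\beta R_i<1$, the inequality in \eqref{eq:euler} is strict there when $\zeta=0$, and so it holds for small $\zeta>0$. Each plan takes finitely many values and is therefore optimal.

In each plan, cash on hand is a function of the current state of the chain. The stationary distribution of the chain thus induces an invariant distribution of $(x_t,z_t)$. Aggregate saving divided by the wage bill is the $\pi$-weighted average of the three saving ratios. By \eqref{eq:shares} it equals $q(R_i)$ at $R_i$. Hence $R_1$ and $R_2$ are both equilibrium returns.
\end{proof}

\end{document}
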